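\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\J}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Sharp adaptive estimation for compound Poisson processes\\ without tail conditions, from high frequency to the consistency threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the L\'evy density of a compound Poisson process of unknown intensity $\lambda$ from $n$ increments of length $\Delta$. The jump density lies in a Besov ball and its tails are unrestricted. For the losses $L^p(\R)$, $p\in[2,\infty]$, we determine the minimax risk up to constants, uniformly over $\lambda\Delta\le\frac14\log n-\log\log n$, and attain it with an estimator that knows neither the ball nor $\lambda$. For $p\in(1,2)$ the bounds match up to a factor $(1+\lambda\Delta)^{2/p-1}$. The rate has an elbow when $\lambda\Delta$ is of order $\log n$. Uniformly consistent estimation is possible if and only if $n\lambda\Delta\to\infty$ and $\limsup\lambda\Delta/\log n\le1/4$. For bounded $\lambda\Delta$ we also turn any density estimator into a decompounding estimator with the same rate, for all $p\in[1,\infty]$ and in all dimensions. The main tools are two heat-flow inequalities that control the branch of the complex logarithm using only an $L^1$ norm.
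\end{abstract}

\noindent\textit{Key words: adaptive estimation, compound Poisson process, decompounding, macroscopic regime, minimax lower bound, stability estimate}

\noindent\textit{MSC 2020 subject classification}: Primary: 62G07; Secondary: 60G51, 62C20, 62M05.

\section{Introduction}

\subsection{The inverse problem}

Consider a compound Poisson process with intensity $\lambda>0$, jump density $\mu$ and L\'evy density $\nu=\lambda\mu$, observed at times $\Delta,2\Delta,\dots,n\Delta$. Put
\[
\theta=\lambda\Delta,\qquad T=n\theta ,
\]
the expected numbers of jumps in one increment and in the whole sample. The increments $Z_1,\dots,Z_n$ are independent, with law and characteristic function
\begin{equation}\label{eq:law}
P_{\theta,\mu}=e^{-\theta}\sum_{k\ge0}\frac{\theta^k}{k!}\mu^{*k}=e^{-\theta}\delta_0+(1-e^{-\theta})g_{\theta,\mu},\qquad \varphi=e^{\theta(\F\mu-1)} .
\end{equation}
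Here $g_{\theta,\mu}$ is the density of a non-zero increment and $\F h(\xi)=\int e^{-i\xi x}h(x)dx$.

Recovering $\nu$ means taking a logarithm of an estimate of $\varphi$, and this raises two difficulties. The correct branch has to be identified, which is usually done under conditions on the tails of $\mu$. Also, $|\varphi|$ may be nearly as small as $e^{-2\theta}$, so the problem deteriorates as $\theta$ grows.

\subsection{Our results and related literature}

Decompounding was studied by Buchmann and Gr\"ubel \cite{BG}, by van Es, Gugushvili and Spreij \cite{vE} for fixed $\Delta$, and by Duval \cite{D13} for $\Delta\to0$. Our starting point is Theorem 2.6 of Coca \cite{C}. For bounded $\Delta$ it gives an estimator that adapts to $s$ and attains the rate $T^{-s/(2s+1)}$ in $L^p(\R)$ over balls of $B^s_{p,\infty}$, with the usual logarithm if $p=\infty$. It assumes a bounded logarithmic moment if $p\ge2$, and two polynomial tail bounds if $p<2$.

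For $\Delta\to\infty$, Duval and Kappus \cite{DK} obtain $L^2$ upper bounds when $\lambda=1$ is known and $\Delta<\frac14\log(n\Delta)$, under a moment condition and with a logarithmic loss in adaptation. Duval \cite{D14} shows that consistency is impossible when $\Delta$ grows polynomially. The optimal rates for $\Delta$ of order $\log n$, and the critical constant for consistency, are left open in \cite[Section 2.4.4]{C}. We know of no later work that determines them.

We prove the following.
\begin{enumerate}
\item For $p\in[2,\infty]$ the tail condition of \cite{C} can be removed, and $\theta$ may grow almost to $\frac14\log n$. We find the minimax risk up to constants in this whole range and attain it adaptively (Theorems \ref{thm:upper} and \ref{thm:lower}). For $\theta=c\log n$ with $0<c<1/4$ it equals
\[
n^{-\min\left\{(1-2c)\frac{s}{2s+1},\ \frac{1-4c}{2}\right\}+o(1)} .
\]
The variance bound in \cite{C} allows at best the exponent $(1-4c)s/(2s+1)$, which is smaller for every such $c$. We also find the exponent for $p\in(1,2)$.
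\item The critical constant is $c=1/4$, and consistency still holds at it (Theorem \ref{thm:threshold}).
\item For bounded $\theta$, decompounding reduces to density estimation (Theorem \ref{thm:transfer}). This covers inhomogeneous and anisotropic smoothness. For $p\in[1,2)$ it gives the rate of \cite{C} under only the moment condition used for direct observations.
\end{enumerate}
The third result rests on a global Lipschitz bound for the inverse of $\mu\mapsto g_{\theta,\mu}$. Gugushvili, Mariucci and van der Meulen \cite{GMM} use a stability estimate for jumps in $\mathbb N$, and note the lack of such estimates in general. Nguyen \cite{Ng} proves one for periodic Sobolev classes with $\theta<\pi/2$.

\subsection{Estimation without tail conditions}

The distinguished logarithm follows the empirical characteristic function continuously from the origin, so one bad frequency can spoil all later ones. Without tail conditions bad frequencies do occur, although they form a set of very small measure. We show that if $\norm h_1\le M$, then $\im\F h$ cannot pass from one multiple of $2\pi$ to the next on a set much smaller than $e^{-M^2/2}$ times the set where it has passed. Hence an integrable function that fits the data at most frequencies has the correct branch at most frequencies.

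This is an analogue on $\R$ of the approximate intermediate value theorems of Green and Konyagin \cite{GK} and Sanders \cite{S} on cyclic groups of prime order. They use Bohr sets, whereas we use a heat martingale. Fitting a L\'evy measure by minimum distance goes back to Neumann and Rei{\ss} \cite{NR}.

The exact dependence on $\theta$ comes from measuring the set where $\F\mu$ is close to $-1$. For this we combine Hal\'asz's sumset argument \cite{H} with reduction modulo the diameter, as in Ruzsa \cite{Ru}. The separation of linear and non-linear terms follows \cite{C}, and the resolution is selected by the method of Goldenshluger and Lepski \cite{GL11}.

\subsection{Outline}

Section \ref{sec:main} defines the estimator and states the results. Section \ref{sec:proofs} begins with preparatory results and then proves the theorems in the order stated. The proof of Theorem \ref{thm:log} comes last and depends on nothing before it.

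\section{Main results}\label{sec:main}

\subsection{Setting and definitions}

Let $n_0$ be the number of zero increments, $m=n-n_0$ and $\hat\theta=\log(n/n_0)$. Given $n_0$, the non-zero increments $Y_1,\dots,Y_m$ are i.i.d.\ with density $g=g_{\theta,\mu}$. We write
\[
f=\theta\mu=\Delta\nu,\qquad F=\F f,\qquad \tilde\varphi_n(\xi)=\frac1{n_0}\sum_{j=1}^ne^{-i\xi Z_j},
\]
so that $\tilde\varphi_n$ estimates $e^F$. The conjugate exponent of $p$ is $p'$, and
\[
\bar p=\max\{p,2\},\qquad r=\max\{p',2\}.
\]
The Lebesgue measure of a set $D$ is $|D|$.

Fix an even real Schwartz function $K$ with $\one_{[-1,1]}\le\F K\le\one_{[-2,2]}$, and let $K_l=2^lK(2^l\cdot)$. For $s,B>0$, let $\M_{p,s}(B)$ be the set of all probability densities with
\[
\norm\mu_p+\sup_{l\ge0}2^{ls}\norm{\mu-K_l*\mu}_p\le B .
\]
The left side is one of the standard norms of $B^s_{p,\infty}(\R)$. The minimax risk is
\[
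\mathfrak R(n,\theta)=\inf_{\tilde\nu}\sup_{\mu\in\M_{p,s}(B)}\lambda^{-1}\E\norm{\tilde\nu-\nu}_p ,
\]
where the estimators $\tilde\nu$ may use $\lambda$, $s$ and $B$. We take $p>1$ here, because for $p=1$ uniform consistency over such balls fails even with direct observations (see \cite{GL14}).

\subsection{The estimator}\label{sec:est}

Let $L=\log m$ and $\J=\{l\in\mathbb N\cup\{0\}:2^l\le m(n_0/n)^2e^{-\sqrt L}\}$. If $m<3$ or $\J$ is empty, put $\hat\nu=0$. Otherwise proceed in three steps.

\emph{The branch.} Let $\gamma$ be the law $N(0,m^2)$, and fix a sequence that is dense in the non-negative cone of $L^1(\R)$. Put
\[
\cE(h)=\{\xi:|\tilde\varphi_n(\xi)e^{-\F h(\xi)}-1|>1/2\}.
\]
Among the terms $h$ of the sequence with $\norm h_1\le2\hat\theta$, let $\bar f$ be the first for which $\gamma(\cE(h))$ is within $e^{-n}$ of its infimum. With the principal logarithm, define
\[
\hat F=\F\bar f+\log\big(\tilde\varphi_ne^{-\F\bar f}\big)\one_{\R\setminus\cE(\bar f)},\qquad \hat f_l=\F^{-1}[\hat F\,\F K_l].
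\]

\emph{The majorants.} Let $q=\bar p$ if $p<\infty$, and $q=2\lceil L\rceil$ if $p=\infty$. Put
\[
V_l=\sum_{j=1}^mK_l(\cdot-Y_j)^2,\qquad M_l=\frac\tau{n_0}\Big(\sqrt q\,\norm{V_l^{1/2}}_q+\frac{\sqrt{m2^l}}L\Big),
\]
where $\tau\ge2$ is a sufficiently large constant depending only on $K$. Let $\Lambda=2\norm K_1\hat\theta$. If $p\ge2$, put $f_l^*=\hat f_l$. If $p<2$, let $f_l^*$ be the $L^2$ projection of $\hat f_l$ onto the closed convex set $\{h\in L^2:\norm h_1\le\Lambda\}$. In both cases put $M_l^*=(2\Lambda)^{1-2/r}M_l^{2/r}$.

\emph{The resolution.} Let $\hat J$ be the smallest minimiser over $j\in\J$ of
\begin{equation}\label{eq:rule}
M_j^*+\Gamma_j,\qquad \Gamma_j=\max_{l\in\J,\,l\ge j}\big(\norm{f_l^*-f_j^*}_p-M_l^*-M_j^*\big)_+ .
\end{equation}
The estimator is $\hat\nu=f^*_{\hat J}/\Delta$. It does not use $\lambda$, $s$, $B$, or any bounds on them.

\subsection{Asymptotic guarantees}

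\subsubsection{Adaptation and minimax-optimality}

Define the effective sample size and the rate by
\begin{equation}\label{eq:rate}
N=T(1+\theta)^{3/2-1/\bar p}e^{-2\theta},\qquad
\varepsilon(n,\theta)=\Big(\frac{\ell_N}{N}\Big)^{\frac s{rs+1}}+\Big(\frac T{N^2}\Big)^{\frac1r},
\end{equation}
where $\ell_N=1$ if $p<\infty$ and $\ell_N=\log N$ if $p=\infty$. We consider the range
\begin{equation}\label{eq:range}
n\ge3,\qquad T\ge T_0,\qquad \theta\le\tfrac14\log n-\log\log n .
\end{equation}

\begin{thm}\label{thm:upper}
Let $p\in(1,\infty]$ and $s,B>0$. There are $C$ and $T_0$, depending only on $p,s,B,K,\tau$, such that under \eqref{eq:range}
\[
\sup_{\mu\in\M_{p,s}(B)}\lambda^{-1}\E\norm{\hat\nu-\nu}_p\le C\,\varepsilon(n,\theta).
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let $p\in(1,\infty]$ and $s,B>0$. There are $c>0$ and $T_0$, depending only on $p,s,B,K$, such that under \eqref{eq:range}
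\[
\mathfrak R(n,\theta)\ge c\,(1+\theta)^{-(2/p-1)_+}\,\varepsilon(n,\theta).
\]
In particular, $\mathfrak R(n,\theta)\asymp\varepsilon(n,\theta)$ for $p\in[2,\infty]$.
\end{thm}

For bounded $\theta$ we have $N\asymp T$, and the second term in $\varepsilon$ is negligible. For $p\ge2$ we then recover the rate of \cite{C}, now over the entire Besov ball. For $\theta=c\log n$ with $0<c<1/4$, the two theorems give
\[
\mathfrak R(n,\theta)=
\begin{cases}
n^{-(1-2c)s/(rs+1)+o(1)},& c\le 1/(2rs+4),\\
n^{-(1-4c)/r+o(1)},& c\ge 1/(2rs+4).
\end{cases}
\]
The first regime is governed by high frequencies, where $|\varphi|\approx e^{-\theta}$. The second is governed by a small set of frequencies where $|\varphi|\approx e^{-2\theta}$, and there extra smoothness does not help.

\subsubsection{The consistency threshold}

\begin{thm}\label{thm:threshold}
Let $p\in(1,\infty]$, $s,B>0$ and $\theta_n>0$. Then $\mathfrak R(n,\theta_n)\to0$ if and only if
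\[
n\theta_n\to\infty\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\theta_n}{\log n}\le\frac14 .
\]
\end{thm}

For each $c>1/4$ the proof exhibits two fixed smooth densities, with all logarithmic moments finite, that cannot be told apart when $\theta_n\ge c\log n$.

\subsubsection{Reduction to density estimation}

In the next theorem the jumps take values in $\R^d$, for any $d\ge1$.

\begin{thm}\label{thm:transfer}
Let $p\in[1,\infty]$ and $\bar\theta<\infty$. Let $\M$ be a set of densities that is bounded in $L^p(\R^d)$, with uniformly continuous members if $p=\infty$. Suppose that $\hat g_m$, $m\ge1$, are estimators based on $m$ i.i.d.\ observations from $g$, and that
\[
\E\norm{\hat g_m-g}_p\le\rho(m)\qquad\text{whenever } g=g_{\theta,\mu},\ \theta\le\bar\theta,\ \mu\in\M ,
\]
where $\rho$ is non-increasing on $(0,\infty)$. Then there is an estimator $\check\nu$, built from $(\hat g_m)$, $p$ and $\Delta$ alone, such that for $\theta\le\bar\theta$ and $T\ge1$
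\[
\sup_{\mu\in\M}\lambda^{-1}\E\norm{\check\nu-\nu}_p\le C\big(\rho(cT)+T^{-1/2}\big).
\]
The constants $c,C>0$ depend only on $\bar\theta$, $\rho(1)$ and $\sup_\M\norm\mu_p$.
\end{thm}

By \eqref{eq:law}, $g_{\theta,\mu}$ is the convolution of $\mu$ with a probability measure. So $g_{\theta,\mu}\in\M$ whenever $\M$ is closed under such convolutions. This includes balls for the translation-invariant norms of Besov and anisotropic Nikolski\u\i{} spaces, whatever their integrability indices, and their intersections with balls of $L^\infty$. For example, the adaptive rates of \cite{GL14} carry over to decompounding. Moment conditions can be handled too.

\begin{corol}\label{cor}
Let $p\in[1,2)$. There is an estimator, depending only on $p$ and $\Delta$, with the following property. For all $s,B,\bar\theta>0$ and $\alpha>2/p-1$, its risk is at most $C\lambda T^{-s/(2s+1)}$, uniformly over $\theta\le\bar\theta$, $T\ge1$ and $\mu\in\M_{p,s}(B)$ with $\int(1+|x|)^\alpha\mu(x)dx\le B$.
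\end{corol}

Thus the weighted $L^p$ condition in \cite[Theorem 2.6]{C} can be dropped.

\begin{rem}
Two questions about rates remain open: the exact power of $1+\theta$ when $p\in(1,2)$, and the rate between the end of \eqref{eq:range} and the threshold. In that window our consistent estimator uses $\lambda$. Our estimators also involve a minimum distance step, and we make no claim that it can be computed quickly.
\end{rem}

\subsection{Control of the logarithm}

\begin{thm}\label{thm:log}
\begin{enumerate}
\item[(a)] Let $h\in L^1(\R)$ be real, let $\Phi=\im\F h$, and let $\gamma$ be a centred Gaussian law of any variance. For every $\ell>0$,
\[
\gamma(|\Phi|\ge\ell)\le2e^{\norm h_1^2/2}\,\gamma(|\Phi-\ell|<\pi/2).
\]
\item[(b)] For all $d\ge1$, $p\in[1,\infty]$, $\theta>0$ and probability densities $\mu_1,\mu_2\in L^p(\R^d)$,
\[
\norm{\mu_1-\mu_2}_p\le3e^{\theta^2/2+4\theta}\norm{g_{\theta,\mu_1}-g_{\theta,\mu_2}}_p .
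\]
\end{enumerate}
\end{thm}

Part (b) requires no smoothness, no moments and no closeness of $\mu_1$ to $\mu_2$.

\section{Proofs}\label{sec:proofs}

In Sections \ref{sec:prep}--\ref{sec:lower}, constants implied by $\lesssim$ and $\asymp$ depend only on $p,s,B,K,\tau$. So do the exponents $A$ and $\delta>0$, which may change from line to line. We assume \eqref{eq:range} with $T_0$ large, and $o(1)$ refers to $T\to\infty$, uniformly in that range. Considering $\theta\le1$ and $\theta>1$ separately gives
\begin{equation}\label{eq:basic}
\sqrt T\lesssim N\lesssim T,\qquad 1+\theta\lesssim\log N,\qquad \frac{Te^{-4\theta}}{1+\theta}\to\infty .
\end{equation}

\subsection{Preparatory results}\label{sec:prep}

\begin{lem}\label{lem:level}
Let $p>1$ and $\mu\in\M_{p,s}(B)$. Then, uniformly in $a$,
\begin{enumerate}
\item[(a)] $\norm{g_{\theta,\mu}}_a\lesssim(1+\theta)^{-(1-1/a)/2}$ for $1\le a\le p$;
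\item[(b)] $\norm{e^{-F}\one_{\{|F|>1\}}}_a\lesssim e^\theta(1+\theta)^{-1/a}\one_{\{\theta>1\}}$ for $1\le a\le2$.
\end{enumerate}
\end{lem}

\begin{proof}
The Hausdorff--Young inequality gives $\norm{\F\mu}_r\lesssim1$, so $H=\{|\F\mu|\ge1/2\}$ has measure $\lesssim1$. For $0<\epsilon\le1/8$ define the compact sets
\[
S=\{|\F\mu|\ge1-\epsilon\},\qquad D=\{\re\F\mu\le-1+\epsilon\}.
\]
We claim that
\begin{equation}\label{eq:levels}
|S|\lesssim\sqrt\epsilon,\qquad |D|\lesssim\epsilon .
\end{equation}
Let $k=\lfloor(8\epsilon)^{-1/2}\rfloor$, and write $jD$ for the $j$-fold sumset. If $|\omega|=1$, then $\norm{e^{-i\xi\cdot}-\omega}^2_{L^2(\mu)}=2-2\re(\bar\omega\F\mu(\xi))$. By the triangle inequality, the conditions $\re(\bar\omega_i\F\mu(\xi_i))\ge1-\epsilon$ for $i\le j$ therefore imply
\[
\re\big(\overline{\omega_1\cdots\omega_j}\,\F\mu(\xi_1+\dots+\xi_j)\big)\ge1-j^2\epsilon .
\]
Hence $kS\subset H$, and the Brunn--Minkowski inequality gives $k|S|\le|H|$. Likewise
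\begin{equation}\label{eq:parity}
(-1)^j\re\F\mu\ge1/2\quad\text{on }jD,\qquad 1\le j\le2k .
\end{equation}

Suppose that $D$ is non-empty. It is symmetric, so $D\subset[-b,b]$ with $\pm b\in D$ and $b>0$. Let $\Pi$ be the projection onto the circle $\R/2b\mathbb Z$, and note that $|\Pi D|=|D|$. A point of $2kD$ congruent to $b$ would equal $\pm jb$ with $j<2k$ odd. It would then lie in $jD$, contradicting \eqref{eq:parity}. So $\Pi(2kD)$ is a proper subset of the circle. The same then holds for the compact set $\Pi(kD)$, whence $|\Pi(kD)|<2b$.

Raikov's inequality \cite{Ra} states that $|D_1+D_2|\ge\min\{2b,|D_1|+|D_2|\}$ for non-empty compact subsets of this circle. It yields $|\Pi(kD)|\ge k|D|$. Finally, $2kD$ contains $kD+\{-kb,(2-k)b,\dots,kb\}$, which has at least $k+1$ points above each point of $\Pi(kD+kb)$. Hence $k(k+1)|D|\le|2kD|\le|H|$, and \eqref{eq:levels} follows.

(a) For $j\ge r$, \eqref{eq:levels} gives $\norm{\mu^{*j}}_\infty\le\int|\F\mu|^j\lesssim j^{-1/2}+(7/8)^{j-r}$. Interpolating with $\norm{\mu^{*j}}_1=1$, and using $\norm\mu_a\lesssim1$ for $j<r$, we get $\norm{\mu^{*j}}_a\lesssim j^{-(1-1/a)/2}$ for all $j\ge1$. Under the Poisson$(\theta)$ law conditioned on $j\ge1$, the mean of $1/j$ is at most $\min\{1,2/\theta\}$. Jensen's inequality gives (a).

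(b) The set $\{|F|>1\}$ is empty if $\theta\le1$, and otherwise has measure $\lesssim\theta^r$. Splitting it at $\re\F\mu=-7/8$ and using \eqref{eq:levels},
\[
\int_{|F|>1}|e^{-F}|^a\lesssim\theta^re^{7a\theta/8}+e^{a\theta}\int_0^\infty a\theta e^{-a\theta\epsilon}\epsilon\,d\epsilon\lesssim\frac{e^{a\theta}}\theta.\qedhere
\]
\end{proof}

The next lemma is the deterministic part of the Goldenshluger--Lepski argument. It holds for arbitrary functions $f,f_l^*$ and numbers $M_l^*\ge0$.

\begin{lem}\label{lem:GL}
Let $\zeta^*=\max_{l\in\J}(\norm{f_l^*-K_l*f}_p-M_l^*)_+$ and $\beta_j=\sup_{l\ge j}\norm{K_l*f-f}_p$. For every $j\in\J$,
\[
\norm{f^*_{\hat J}-f}_p\le5\beta_j+3M_j^*+5\zeta^* .
\]
\end{lem}

\begin{proof}
The triangle inequality gives $\Gamma_j\le2\beta_j+2\zeta^*$ and $\norm{f_j^*-f}_p\le\beta_j+M_j^*+\zeta^*$. Whichever of $j$ and $\hat J$ is larger,
\[
\norm{f^*_{\hat J}-f_j^*}_p\le(\Gamma_j+M_j^*)+(\Gamma_{\hat J}+M^*_{\hat J})\le2(\Gamma_j+M_j^*).\qedhere
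\]
\end{proof}

We shall condition on $n_0$. Let $\vartheta=1-e^{-\theta}\asymp\theta/(1+\theta)$, and let $v=n\vartheta e^{-\theta}\gtrsim\sqrt T$ be the variance of $n_0$. Bernstein's inequality gives
\begin{equation}\label{eq:Omega}
\Pr(\Omega_0^c)\le2e^{-(\log T)^2/3},\qquad\text{where }\Omega_0=\{|n_0-ne^{-\theta}|\le\sqrt v\log T\}.
\end{equation}
Put
\[
u=\frac m{n_0(e^\theta-1)}-1=\frac{ne^{-\theta}-n_0}{n_0\vartheta},\qquad\sigma=\frac{\sqrt m}{n_0},\qquad\sigma_0=e^\theta\sqrt{\vartheta/n}.
\]
On $\Omega_0$, both $n_0$ and $m$ are $1+o(1)$ times their means, $u=o(1)$, and $\hat\theta-\theta=\log(1+\vartheta u)$. Consequently, on $\Omega_0$,
\begin{equation}\label{eq:good}
\begin{gathered}
\hat\theta=(1+o(1))\theta,\qquad 1+\theta\le L\le\log n,\qquad L\asymp\log N,\qquad 2^{\max\J}=N^{1-o(1)},\\
\sigma\asymp\sigma_0,\qquad\sigma e^\theta\lesssim(\log n)^{-2},\qquad\vartheta|u|\lesssim\sigma L .
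\end{gathered}
\end{equation}
The last bound uses $\vartheta/\sqrt v\le\sigma_0$, which also gives $\E[\vartheta|u|\one_{\Omega_0}]\lesssim\sigma_0$. From now on $\E_0$ denotes expectation given a value of $n_0$ in $\Omega_0$.

Define
\[
\eta(\xi)=\frac1{n_0}\sum_{j=1}^m\big(e^{-i\xi Y_j}-\F g(\xi)\big),\qquad y=(u-\eta)(1-e^{-F}).
\]
Then $\E_0|\eta(\xi)|^2\le\sigma^2$. Since $\tilde\varphi_n=1+(1+u)(e^F-1)+\eta$, we have the identity
\begin{equation}\label{eq:identity}
\tilde\varphi_ne^{-F}=1+\eta+y .
\end{equation}

\begin{lem}\label{lem:branch}
On $\Omega_0$ there is a random set $\cE\subset\R$ with $\E_0\gamma(\cE)\lesssim m^{-3}$ such that, outside $\cE$,
\[
|\eta|\le\sigma L^{3/2}\le1/8,\qquad|y|\le1/8,\qquad\hat F=F+\log(1+\eta+y).
\]
\end{lem}

\begin{proof}
Let $\cE_1=\{|\eta|>\sigma L^{3/2}\}$. Hoeffding's inequality at each $\xi$ and Fubini's theorem give $\E_0\gamma(\cE_1)\le4e^{-L^3/4}$. Since $|1-e^{-F}|\le\vartheta e^\theta$, \eqref{eq:good} shows that outside $\cE_1$ both $|\eta|$ and $|y|$ are $\lesssim(\log n)^{-1/2}$, hence at most $1/8$.

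By \eqref{eq:identity}, every $h$ close enough to $f$ in $L^1$ has $\cE(h)\subset\cE_1$, and it also has $\norm h_1\le2\hat\theta$. Therefore $\gamma(\cE(\bar f))\le\gamma(\cE_1)+e^{-n}$.

Let $\Phi=\im\F(\bar f-f)$. Outside $\cE_1\cup\cE(\bar f)$, the number $e^{\F\bar f-F}$ is a quotient of two numbers within $1/2$ of $1$. So there $\Phi$ is within $\pi/3$ of $2\pi\mathbb Z$, and in particular $|\Phi-\pi|\ge\pi/2$. Put $\cE=\cE_1\cup\cE(\bar f)\cup\{|\Phi|\ge\pi\}$. As $\norm{\bar f-f}_1\le4L$, Theorem \ref{thm:log}(a) with $\ell=\pi$ gives
\[
\E_0\gamma(\cE)\le(1+2e^{8L^2})(8e^{-L^3/4}+e^{-n})\lesssim m^{-3}.
\]
Outside $\cE$, the difference $\hat F-F-\log(1+\eta+y)$ lies in $2\pi i\mathbb Z$, and its imaginary part has modulus less than $\pi+\pi/3$. It is therefore zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Write
\[
\hat f_l-K_l*f=\frac{S_l}{n_0}+R_l,\qquad S_l=\sum_{j=1}^m\big(K_l(\cdot-Y_j)-K_l*g\big),\qquad \F R_l=(\hat F-F-\eta)\F K_l .
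\]
For fixed $a,\delta>0$ there is $A$ such that
\begin{equation}\label{eq:absorb}
L^a2^{l(1/2-\delta)}\le L^{-2}2^{l/2}+L^A\qquad\text{for all }l\ge0,
\end{equation}
as one sees by comparing $2^{l\delta}$ with $L^{a+2}$. We bound the non-linear term first.

\begin{prop}\label{prop:R}
On $\Omega_0$,
\[
\E_0\max_{l\in\J}\big(\norm{R_l}_{\bar p}-M_l/2\big)_+\lesssim\sigma L^A+(\sigma+\vartheta|u|)e^\theta(1+\theta)^{-1+1/\bar p}.
\]
\end{prop}

\begin{proof}
We have $|\tilde\varphi_n-1|\le e^{\hat\theta}-1$, so $|\tilde\varphi_ne^{-\F\bar f}-1|\le e^{3\hat\theta}-1$. Whenever $\hat F$ is defined, it follows that
\begin{equation}\label{eq:crude}
|\hat F|\le2\hat\theta+2\min\{1/2,e^{3\hat\theta}-1\}\lesssim\hat\theta\le m/n_0 .
\end{equation}
On $\Omega_0$ this gives $|\hat F-F-\eta|\lesssim\sigma\sqrt m$ at every frequency. Outside $\cE$, Lemma \ref{lem:branch} and the bound $|\log(1+z)-z|\le|z|^2$ for $|z|\le1/2$ give $|\hat F-F-\eta|\le2|y|+2\sigma^2L^3$. Moreover $|1-e^{-F}|\le2|F|+|e^{-F}|\one_{\{|F|>1\}}$. With \eqref{eq:good} we obtain
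\begin{equation}\label{eq:four}
|\hat F-F-\eta|\lesssim\sigma L^{5/2}|\F\mu|+\sigma^2L^3+\sigma\sqrt m\,\one_{\cE}+|u-\eta||e^{-F}|\one_{\{|F|>1\}} .
\end{equation}
Let $a=\bar p\,'\in[1,2]$ and $I_l=[-2^{l+1},2^{l+1}]$. By the Hausdorff--Young inequality, it suffices to bound the four terms in $L^a(I_l)$.

For the first term we claim that $\norm{\F\mu}_{L^a(I_l)}\lesssim2^{l(1/2-\delta)}$. If $p<\infty$, this follows from H\"older's inequality, since $\norm{\F\mu}_r\lesssim1$ and $0\le1/a-1/r<1/2$. If $p=\infty$, interpolation between $L^1$ and $L^\infty$ gives $\norm{\mu-K_k*\mu}_2\lesssim2^{-ks/2}$. Hence $\int_{I_{k+1}\setminus I_k}|\F\mu|\lesssim2^{k(1-s)/2}$, and we sum over $k<l$.

For the second term, the definition of $\J$ gives $\sigma2^{l/2}\le e^{-\sqrt L/2}$, so its norm is $\lesssim L^3e^{-\sqrt L/2}\sigma2^{l/2}$. By \eqref{eq:absorb}, the first two terms together contribute at most $\sigma2^{l/2}/L+C\sigma L^A\le M_l/2+C\sigma L^A$.

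The last two terms have bounds independent of $l$. As $I_l\subset[-2m,2m]$, we have $|\cE\cap I_l|\lesssim m\gamma(\cE)$. The third norm is therefore $\lesssim\sigma m^{3/2}\gamma(\cE)^{1/2}$, whose expectation is $\lesssim\sigma$. Since $a\le2$, Jensen's inequality bounds the expected $L^a(\R)$ norm of the fourth term by $(|u|+\sigma)\norm{e^{-F}\one_{\{|F|>1\}}}_a$. Now apply Lemma \ref{lem:level}(b), noting that $\vartheta\asymp1$ if $\theta>1$.
\end{proof}

\begin{prop}\label{prop:S}
On $\Omega_0$,
\[
\E_0M_l\lesssim\sigma\sqrt{q2^l}\,(1+\theta)^{-1/4+1/(2\bar p)}\quad(l\in\J),\qquad
\E_0\max_{l\in\J}\Big(\frac{\norm{S_l}_{\bar p}}{n_0}-\frac{M_l}2\Big)_+\lesssim\sigma L^A .
\]
\end{prop}

\begin{proof}
We use three standard inequalities (see \cite{BLM} and \cite[Chapter 3]{GN}), in which $c$ is an absolute constant.
\begin{itemize}
\item \emph{Rosenthal.} For independent centred $\chi_j$ and $a\ge2$,
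\[
\Big(\E\Big|\sum\chi_j\Big|^a\Big)^{1/a}\le c\sqrt a\Big(\sum\E\chi_j^2\Big)^{1/2}+ca\Big(\sum\E|\chi_j|^a\Big)^{1/a}.
\]
For non-negative $\chi_j$ and $a\ge1$, the same holds with first term $c\sum\E\chi_j$.
\item \emph{Talagrand.} Let $S$ be a sum of $m$ i.i.d.\ centred elements of a separable Banach space, each of norm at most $b$ and weak variance at most $\omega^2$. Then $\norm S\le2\E\norm S+c(\omega\sqrt{mx}+bx)$ with probability at least $1-e^{-x}$.
\item \emph{Chernoff.} A sum $\Sigma$ of independent variables in $[0,b]$ satisfies $\Sigma\ge\E\Sigma/2-bx$ with probability at least $1-e^{-x}$.
\end{itemize}
Put $v_l=\norm{\E_0V_l}_{q/2}^{1/2}$ and $b_l=\norm{K_l}_q\lesssim2^{l(1-1/q)}$. Young's inequality and Lemma \ref{lem:level}(a) give
\begin{equation}\label{eq:vl}
v_l\lesssim\big(m2^l\norm g_{q/2}\big)^{1/2}\lesssim\sqrt{m2^l}\,(1+\theta)^{-1/4+1/(2\bar p)},
\end{equation}
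where for $p=\infty$ we used $(1+\theta)^{1/q}\lesssim1$. Since $2^l\le me^{-\sqrt L}$, for each fixed $a$ we have $L^ab_l=o(\sqrt{m2^l}/L)$. If $q>2$, the same holds for $L^am^{1/q}b_l$. If $q=2$, then $m^{1/q}b_l=v_l$.

Apply Rosenthal's inequalities at each point and integrate. With another absolute constant $c$, this gives
\begin{equation}\label{eq:ros}
(\E_0\norm{S_l}_q^q)^{1/q}+\sqrt q\,\E_0\norm{V_l^{1/2}}_q\le c\sqrt q\,v_l+o(\sqrt{m2^l}/L).
\end{equation}
Together with \eqref{eq:vl} and $1+\theta\le L$, this proves the first assertion.

Let $\phi\ge0$ be a unit vector of the dual of $L^{q/2}$ with $\int\phi\,\E_0V_l=v_l^2$. Then $\norm{V_l}_{q/2}\ge\int\phi V_l$, which is a sum of independent variables in $[0,b_l^2]$. By Chernoff's inequality, with probability at least $1-e^{-L^2}$,
\begin{equation}\label{eq:lowdev}
v_l\le\sqrt2\big(\norm{V_l^{1/2}}_q+b_lL\big).
\end{equation}

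Suppose that $p<\infty$. For $\norm\phi_{q'}\le1$, the inequalities of H\"older and Young give
\[
\Big(\int(K_l*\phi)^2g\Big)^{1/2}\le\norm g_p^{1/2}\norm{K_l*\phi}_{2p'}\lesssim2^{l(1/q'-1/(2p'))}=2^{l(1/2-\delta)} .
\]
By Talagrand's inequality, $\norm{S_l}_q\le2\E_0\norm{S_l}_q+C\sqrt m\,2^{l(1/2-\delta)}L+Cb_lL^2$ with probability at least $1-e^{-L^2}$.

Suppose that $p=\infty$. Then $S_l=K_{l+1}*S_l$, so $\norm{S_l}_\infty\le\norm{K_{l+1}}_{q'}\norm{S_l}_q$. The factor $\norm{K_{l+1}}_{q'}=2^{(l+1)/q}\norm K_{q'}$ is bounded in terms of $K$. By Markov's inequality, $\norm{S_l}_q\le e^2(\E_0\norm{S_l}^q_q)^{1/q}$ with probability at least $1-e^{-2q}\ge1-m^{-4}$.

In both cases, \eqref{eq:absorb}, \eqref{eq:ros} and \eqref{eq:lowdev} show that with probability at least $1-2m^{-4}$
\[
\norm{S_l}_{\bar p}\le c_K\sqrt q\,\norm{V_l^{1/2}}_q+\sqrt{m2^l}/L+C\sqrt m\,L^A,
\]
where $c_K$ depends only on $K$. Take $\tau\ge2c_K$. On the exceptional events use $\norm{S_l}_{\bar p}\lesssim m^2$. As $\J$ has $O(L)$ elements, the second assertion follows.
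\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\zeta=\max_{l\in\J}(\norm{\hat f_l-K_l*f}_{\bar p}-M_l)_+$. Since $\sigma_0/\theta\asymp e^\theta(T(1+\theta))^{-1/2}$, the two propositions give
\[
\frac{\E_0M_l}\theta\lesssim\sqrt{\frac{\ell_N2^l}N},\qquad
\frac{\E[\zeta\one_{\Omega_0}]}\theta\lesssim\frac{(\log N)^A}{\sqrt N}+\frac{\sqrt T}N .
\]
If $p<2$, then on $\Omega_0$ the function $K_l*f$ belongs to the set onto which we project. The projection is a contraction of $L^2$, so interpolation between $L^1$ and $L^2$ gives
\[
\norm{f_l^*-K_l*f}_p\le(2\Lambda)^{1-2/r}\norm{\hat f_l-K_l*f}_2^{2/r}.
\]
Thus for every $p$ we have $\zeta^*\le(2\Lambda)^{1-2/r}\zeta^{2/r}$ on $\Omega_0$, where $\Lambda\asymp\theta$.

Choose $j$ with $2^j\asymp(N/\ell_N)^{1/(rs+1)}$. By \eqref{eq:good}, $j\in\J$ on $\Omega_0$. Lemma \ref{lem:GL} and Jensen's inequality yield
\[
\lambda^{-1}\E\big[\norm{\hat\nu-\nu}_p\one_{\Omega_0}\big]\lesssim2^{-js}+\Big(\frac{\ell_N2^j}N\Big)^{1/r}+\Big(\frac{(\log N)^{2A}}N\Big)^{1/r}+\Big(\frac T{N^2}\Big)^{1/r}\lesssim\varepsilon(n,\theta).
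\]

It remains to treat $\Omega_0^c$. When $n_0\ge1$ we have $\hat\theta\le m/n_0\le4m^2/n$. By \eqref{eq:crude}, always $\lambda^{-1}\norm{\hat\nu}_p\lesssim m^3/T$. Since $\E m^6\lesssim T^6$, the Cauchy--Schwarz inequality and \eqref{eq:Omega} show that $\Omega_0^c$ contributes $O(1/T)$, which is $O(\varepsilon(n,\theta))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $\kappa=1/(1+\theta)$. Fix an even Schwartz probability density $\phi$ with $\F\phi$ supported in $[-1,1]$ and $\norm\phi_p\le B/4$. A dilated and normalised square of a band-limited function will do. Let $c_R(x)=(\pi R)^{-1}(1+x^2/R^2)^{-1}$ be the Cauchy density of scale $R$. As $p>1$, there is $R_0\ge8$ such that its Besov norm is at most $B/4$ for $R\ge R_0$.

We use a high-frequency and a low-frequency configuration:
\begin{itemize}
\item[(H)] $\mu_*=\phi$, \ $0<b\le1$, \ $\xi_0=7/b$, \ $R\ge R_0\kappa^{-1/2}$, \ $G=T(1+\theta)e^{-2\theta}$;
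\item[(L)] $\mu_*=\frac12\phi(\cdot-\kappa^{-1/2})+\frac12\phi(\cdot+\kappa^{-1/2})$, \ $b=5/\kappa$, \ $\xi_0=\pi\sqrt\kappa$, \ $R\ge R_0b$, \ $G=T(1+\theta)e^{-4\theta}$.
\end{itemize}
In both, let $\mu_0=(1-\kappa)\mu_*+\kappa c_R$, $\varphi_0=e^{\theta(\F\mu_0-1)}$ and $I=\{\xi:||\xi|-\xi_0|\le5/b\}$. Note that $\xi_0>5/b$.

In (H), $\F\mu_*$ vanishes near $I$. In (L), $\F\mu_*(\xi)=\cos(\xi/\sqrt\kappa)\F\phi(\xi)$, and on $I$ we have $|\xi|/\sqrt\kappa=\pi+O(\sqrt\kappa)$. So there $\F\mu_*=-1+O(\kappa)$ and $(\F\mu_*)'=O(1)$. Since $\F c_R=e^{-R|\xi|}$, in both cases
\begin{equation}\label{eq:onI}
T(1+\theta)|\varphi_0|^2\lesssim G\quad\text{and}\quad\theta|(\F\mu_0)'|\lesssim R\qquad\text{on }I .
\end{equation}

Let $\psi$ be a Meyer scaling function. It is a real Schwartz function with orthonormal integer translates, and $\F\psi$ is supported in $[-5,5]$. For $Q=\lceil R/b\rceil\ge8$, $a>0$ and $\omega\in\{0,1\}^Q$, put
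\[
\psi_k(x)=\cos(\xi_0x)\psi(x/b-k),\qquad h_\omega=a\sum_{k=1}^Q\omega_k\psi_k,\qquad\mu_\omega=\mu_0+h_\omega .
\]
Each $\F\psi_k$ is supported in $I$, so $\int h_\omega=0$. Because $\xi_0>5/b$, we have $\int\psi_k\psi_{k'}=\frac b2\one_{\{k=k'\}}$. Also $\sum_k|\psi_k|\lesssim1$ and $\norm{\psi_k}_1\lesssim b$. Interpolation and duality give
\begin{equation}\label{eq:riesz}
\Big\|\sum_k t_k\psi_k\Big\|_p\asymp b^{1/p}\norm t_{\ell^p}.
\end{equation}
The decay of $\psi$ gives $|h_\omega|\lesssim aRc_R$. Since $I$ lies in $\{|\xi|\le12\max(1,1/b)\}$, the Besov norm of $h_\omega$ is $\lesssim aR^{1/p}\max\{1,b^{-s}\}$. Hence $|h_\omega|\le\kappa c_R$ and $\mu_\omega\in\M_{p,s}(B)$, provided that for a small constant $c$
\begin{equation}\label{eq:cond1}
aR\le c\kappa,\qquad aR^{1/p}\max\{1,b^{-s}\}\le c .
\end{equation}

\begin{lem}\label{lem:chi}
Under \eqref{eq:cond1}, $n\chi^2(P_{\theta,\mu_\omega},P_{\theta,\mu_0})\lesssim Ga^2Rb\sum_k\omega_k$.
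\end{lem}

\begin{proof}
The two laws have the same atom. Let $w_\omega$ and $w_0$ be the densities of their continuous parts. Under $\mu_0$, an increment contains exactly one Cauchy jump with probability at least $\theta\kappa/e$. The sum of the jumps from $\mu_*$ is independent of the Cauchy jumps, is centred, and has variance $\lesssim R^2$. Chebyshev's inequality therefore gives $w_0\gtrsim\theta\kappa c_R$.

The function $D=\F(w_\omega-w_0)=\varphi_0(e^{\theta\F h_\omega}-1)$ is smooth and supported in $I$. As $\theta\norm{h_\omega}_1\le1$, \eqref{eq:onI} gives
\[
|D|+R^{-1}|D'|\lesssim\theta|\varphi_0|\big(|\F h_\omega|+R^{-1}|(\F h_\omega)'|\big).
\]
By Plancherel's theorem, $\int h^2/c_R=\frac R2(\norm{\F h}_2^2+R^{-2}\norm{(\F h)'}_2^2)$ for real Schwartz $h$. Applying this to $w_\omega-w_0$ and to $h_\omega$, we obtain
\[
n\chi^2\lesssim\frac{n\theta^2}{\theta\kappa}\sup_I|\varphi_0|^2\int\frac{h_\omega^2}{c_R}\lesssim G\,aR\,\norm{h_\omega}_1\lesssim Ga^2Rb\sum_k\omega_k.\qedhere
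\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We use \cite[Theorem 2.5]{T}: given $k+1\ge3$ parameters whose laws have Kullback--Leibler divergence at most $(\log k)/10$ from the first, the minimax risk is at least a constant times their minimal separation. The Varshamov--Gilbert lemma supplies the zero vector and at least $2^{Q/8}$ others, at mutual Hamming distance at least $Q/8$. By \eqref{eq:riesz} and Lemma \ref{lem:chi},
\begin{equation}\label{eq:cond2}
\mathfrak R(n,\theta)\gtrsim aR^{1/p}\qquad\text{if \eqref{eq:cond1} holds and}\quad Ga^2Rb\le c .
\end{equation}
If $p=\infty$ we may use the $Q$ unit vectors instead, and then $Ga^2Rb\le c\log Q$ suffices. Below, $c'$ is a small constant. By \eqref{eq:basic}, $1/\kappa\lesssim\log N$, and $G\kappa^2\to\infty$ in (L).

Let $p\ge2$. In (H) take
\[
R=R_0\kappa^{-1/2},\qquad b=(\ell_N/N)^{1/(2s+1)},\qquad a=c'b^sR^{-1/p}.
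\]
Then \eqref{eq:cond1} holds. As $GR^{1-2/p}\asymp N$, we have $Ga^2Rb\asymp c'^2\ell_N$, while $\log Q\gtrsim\log N$. Hence $\mathfrak R\gtrsim b^s$. In (L) take $R=R_0b$ and $a=c'\kappa/\sqrt G$. The conditions of \eqref{eq:cond2} hold, and $\mathfrak R\gtrsim\kappa^{1-1/p}G^{-1/2}=\sqrt T/N$. These are the two terms of $\varepsilon(n,\theta)$.

Let $p<2$. In both configurations take $R=G\kappa^2b$ and $a=c'\kappa/R$, with $b=N^{-1/(rs+1)}$ in (H). These values of $R$ are admissible for large $T$. We have
\[
Ga^2Rb=c'^2,\qquad aR^{1/p}=c'\kappa^{2/p-1}(Gb)^{-1/r}.
\]
In (H), $G=N$ and $(Gb)^{-1/r}=b^s$. In (L), $Gb=5N^2/T$. So \eqref{eq:cond1} holds in both cases, and \eqref{eq:cond2} gives the two terms of $\kappa^{2/p-1}\varepsilon(n,\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

We write $\theta=\theta_n$ and pass to subsequences freely.

\emph{Necessity.} With probability $e^{-T}$ all increments vanish, whatever $\mu$ is. So $T\to\infty$ is necessary.

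Suppose that $\theta\ge c\log n$ with $c>1/4$, and choose $\delta\in(0,1)$ with $(4-2\delta)c>1$. Take the densities $\mu_0$ and $\mu_\omega$ of configuration (L), with $R=R_0b$ and $\omega\ne0$, but now with $\kappa<1$ small and fixed independently of $n$. Fix $a>0$ satisfying \eqref{eq:cond1}. The Fourier transforms of these two densities agree outside $I$. If $\kappa$ is small enough, their real parts are at most $-1+\delta$ on $I$. The difference $D$ of the two characteristic functions is then supported in $I$, and $|D|+|D'|=O(\theta e^{-(2-\delta)\theta})$.

Under $\mu_0$, with probability tending to one, an increment contains $k\in[1,\theta]$ Cauchy jumps and the other jumps sum to some $z\in[-\theta,\theta]$. For such $k$ and $z$ we have $c_{kR}(x-z)\gtrsim\theta^{-3}c_R(x)$, so $w_0\gtrsim\theta^{-3}c_R$. Plancherel's theorem, used as in Lemma \ref{lem:chi}, gives
\[
n\chi^2=O(n\theta^5e^{-(4-2\delta)\theta})\to0 .
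\]
The two sample laws thus merge in total variation, and $\mathfrak R$ stays bounded away from zero.

\emph{Sufficiency.} If $\theta\le\frac15\log n$ and $T\to\infty$, then Theorem \ref{thm:upper} applies and $\varepsilon(n,\theta)\to0$. So assume that $\frac15\log n\le\theta\le(\frac14+o(1))\log n$.

Let $\gamma=N(0,1)$ and $\delta_n=n^{-1/2}(\log n)^2$, and let $\varphi_n$ be the empirical characteristic function. From a fixed $L^1$-dense sequence of densities, choose $\bar\mu$ so that $\bar\varphi=e^{\theta(\F\bar\mu-1)}$ minimises $\gamma(|\varphi_n-\bar\varphi|>2\delta_n)$ to within $e^{-n}$. As in Lemma \ref{lem:branch}, Hoeffding's inequality shows that
\[
\E\gamma(\cE)\le8e^{-(\log n)^4/4}+e^{-n},\qquad\text{where }\cE=\{|\bar\varphi-\varphi|>3\delta_n\}.
\]

Put $H=\theta\F(\bar\mu-\mu)$ and let $\xi\notin\cE$. If $|\varphi(\xi)|\ge6\delta_n$, then $|e^{H(\xi)}-1|\le1/2$. Otherwise both $|\varphi(\xi)|$ and $|\bar\varphi(\xi)|$ are at most $9\delta_n$. Then $\F\mu(\xi)$ and $\F\bar\mu(\xi)$ lie in the unit disc and have real parts at most $1+\theta^{-1}\log(9\delta_n)\le-1+o(1)$. Hence $|H(\xi)|\le\epsilon_n\theta$, for a deterministic sequence $\epsilon_n\to0$.

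Let $\ell$ be the smallest odd multiple of $\pi$ exceeding $\epsilon_n\theta+2$. In both cases $|\re H(\xi)|\le\ell$ and $|\im H(\xi)-\ell|\ge\pi/2$. Theorem \ref{thm:log}(a) gives
\[
\E\gamma(|H|\ge2\ell)\le(1+2e^{2\theta^2})\E\gamma(\cE)\to0,
\]
uniformly in $\mu$. Since $\ell=o(\theta)$ and $|H|\le2\theta$, it follows that $\sup_\mu\E\norm{K_l*(\bar\mu-\mu)}_\infty\to0$ for each fixed $l$. The $L^1$ norms are bounded, so the same holds in $L^p$. The estimator $\lambda K_l*\bar\mu$ shows that $\limsup\mathfrak R\le B2^{-ls}$, and $l$ is arbitrary.\qed

\subsection{Proofs of Theorem \ref{thm:transfer} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
If $n_0\in\{0,n\}$, set $\hat\theta=0$ and $\check\nu=0$. Otherwise fix a sequence that is $L^p$-dense among the densities in $L^p$, or among the uniformly continuous densities if $p=\infty$. The latter vanish at infinity, so they form a separable set. Let $\check\mu$ be the first term that minimises $\norm{g_{\hat\theta,\check\mu}-\hat g_m}_p$ to within $1/n$, and put $\check\nu=\hat\theta\check\mu/\Delta$.

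The map $\mu\mapsto g_{t,\mu}$ is continuous in $L^p$, because $\norm{\mu_1^{*k}-\mu_2^{*k}}_p\le k\norm{\mu_1-\mu_2}_p$. The weights $a_k(t)=t^k/(k!(e^t-1))$, $k\ge1$, have mean $\bar k\le1+t$ and satisfy $a_k'=a_k(k-\bar k)/t$. Thus $\sum_k|a_k'|\le2(\bar k-1)/t\le2$, and $\norm{g_{t,\mu}-g_{\theta,\mu}}_p\le2|t-\theta|\norm\mu_p$. It follows that
\[
\norm{g_{\hat\theta,\check\mu}-g_{\hat\theta,\mu}}_p\le2\norm{\hat g_m-g}_p+4\norm\mu_p|\hat\theta-\theta|+1/n .
\]
Let $H=3e^{\hat\theta^2/2+4\hat\theta}\hat\theta/\theta$, which is a function of $n_0$. By Theorem \ref{thm:log}(b),
\[
\lambda^{-1}\norm{\check\nu-\nu}_p\le H\big(2\norm{\hat g_m-g}_p+4\norm\mu_p|\hat\theta-\theta|+1/n\big)+\norm\mu_p|\hat\theta/\theta-1| ,
\]
where the first term is read as zero if $\hat\theta=0$.

On the event $\{n_0\ge ne^{-\bar\theta}/2\}$ we have $\hat\theta\le\bar\theta+1$ and $|\hat\theta-\theta|\lesssim|n_0/n-e^{-\theta}|$. The last quantity has second moment at most $\theta/n$. The complementary event has probability at most $e^{-cn}$, and always $\hat\theta\le\log n$ and $1/\theta\le n$. Therefore $\E(\hat\theta/\theta-1)^2\lesssim1/T$ and $\E H^2\lesssim1$. Finally, $\Pr(m<cT)\le e^{-cT}$ for small $c=c(\bar\theta)$. Conditioning on $n_0$ and applying the Cauchy--Schwarz inequality gives the result.
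\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The weight $(1+|x|)^\alpha$ is submultiplicative. So $g=g_{\theta,\mu}$ lies in $\M_{p,s}(B)$ and satisfies $\int(1+|x|)^\alpha g\lesssim1$. Define $\hat g_m$ by applying the rule \eqref{eq:rule} to the kernel estimators $m^{-1}\sum_jK_l(\cdot-Y_j)$, $1\le2^l\le m$, with majorants $m^{-1}(2\norm{V_l^{1/2}}_p+\sqrt{m2^l})$.

Since $p<2$ and $\alpha p/(2-p)>1$, symmetrisation and the inequalities of Jensen and H\"older give
\[
\E\norm{S_l}_p\le2\E\norm{V_l^{1/2}}_p\lesssim\Big(\int(1+|x|)^\alpha\E V_l(x)dx\Big)^{1/2}\lesssim\sqrt{m2^l}.
\]
The variable $W_l=\norm{S_l}_p-2\norm{V_l^{1/2}}_p$ thus has non-positive mean. Changing one observation changes it by at most $6\norm{K_l}_p\lesssim2^{l(1-1/p)}$. The bounded differences inequality gives
\[
\sum_l\E(W_l-\sqrt{m2^l})_+\lesssim\sum_l\sqrt{m2^l}\exp(-c2^{l(2/p-1)})\lesssim\sqrt m .
\]
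By Lemma \ref{lem:GL}, $\E\norm{\hat g_m-g}_p\lesssim m^{-s/(2s+1)}$. Now apply Theorem \ref{thm:transfer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}

For real $h\in L^1(\R^d)$, let $M=\norm h_1$ and $h_t(x)=e^{-t|x|^2/2}h(x)$. The function $U(t,\xi)=\F h_t(\xi)$ solves the heat equation $\partial_tU=\frac12\nabla^2U$. Both parts rest on the bound
\begin{equation}\label{eq:QV}
\int_0^\infty\Big(\int|x||h_t(x)|dx\Big)^2dt=\iint\frac{2|x||z|}{|x|^2+|z|^2}|h(x)||h(z)|\,dx\,dz\le M^2 .
\end{equation}

(a) Let $\gamma=N(0,a)$ and let $W$ be a standard Brownian motion. The process $X_t=\im U(a-t,W_t)$, $0\le t\le a$, is a bounded continuous martingale with $X_a=\Phi(W_a)$. Because $h$ is real, $X_0=0$. By \eqref{eq:QV}, $\langle X\rangle_a\le M^2$. It\^o's formula shows that
\[
G_t=e^{\langle X\rangle_t/2}\cos(X_t-\ell)
\]
is a bounded martingale.

Let $H$ be the event that $X$ reaches $\ell$. Let $t_1$ be the first time it does so, and $t_2$ the first later time at which $|X-\ell|=\pi/2$, both capped at $a$. On $H$ we have $G_{t_1}\ge1$, and $G_{t_2}=0$ unless $|X_a-\ell|<\pi/2$. Optional stopping gives
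\[
\gamma(\Phi\ge\ell)\le\Pr(H)\le\E[G_{t_1}\one_H]=\E[G_{t_2}\one_H]\le e^{M^2/2}\gamma(|\Phi-\ell|<\pi/2).
\]
Since $\Phi$ is odd, (a) follows.

(b) Let $h\in L^1\cap L^p$ be real and non-zero. Write $\sinh_*$, $\cosh_*$ and $\exp_*$ for the power series in the convolution algebra. We first show that
\begin{equation}\label{eq:sinh}
\norm h_p\le\tfrac52\lceil M\rceil\cosh(M)\,e^{M^2/2}\norm{\sinh_*h}_p .
\end{equation}
Put $w_t=\sinh_*h_t$. Its Fourier transform is $\sinh U$, and
\[
(\partial_t-\tfrac12\nabla^2)\sinh U=-\tfrac12\sinh U\sum_{j=1}^d(\partial_jU)^2 .
\]
So for $t>0$ we have $\partial_tw_t=-\frac12|x|^2w_t+k_t*w_t$ in $L^1$, where $k_t=\frac12\sum_j(x_jh_t)*(x_jh_t)$. By the Cauchy--Schwarz inequality in $\R^d$ and \eqref{eq:QV}, $\int_0^\infty\norm{k_t}_1dt\le M^2/2$. As $w_t\to w_0$ in $L^1$ when $t\downarrow0$,
\[
w_t=e^{-t|x|^2/2}w_0+\int_0^te^{-(t-u)|x|^2/2}(k_u*w_u)\,du .
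\]
Hence $\norm{w_t}_p\le\norm{w_0}_p+\int_0^t\norm{k_u}_1\norm{w_u}_pdu$. The norms $\norm{w_t}_p$ are bounded by $\norm h_p\cosh M$, so Gronwall's lemma applies and gives
\begin{equation}\label{eq:gron}
\norm{w_t}_p\le e^{M^2/2}\norm{w_0}_p\qquad\text{for all }t\ge0 .
\end{equation}

The norm $\norm{h_t}_1$ decreases continuously to zero, and $\norm{h_t-h_u}_1=\norm{h_t}_1-\norm{h_u}_1$ for $t<u$. With the convention $h_\infty=0$, we can therefore write $h$ as a sum of $\lceil M\rceil$ pieces $v=h_t-h_u$, each with $\norm v_1\le1$. For such a piece, $\norm{\sinh_*v-v}_p\le(\sinh1-1)\norm v_p\le\frac15\norm v_p$. The addition formula and \eqref{eq:gron} then give
\[
\tfrac45\norm v_p\le\norm{\sinh_*v}_p=\norm{w_t*\cosh_*h_u-w_u*\cosh_*h_t}_p\le2\cosh(M)e^{M^2/2}\norm{w_0}_p .
\]
Summing over the pieces proves \eqref{eq:sinh}.

Finally take $h=\theta(\mu_1-\mu_2)/2$, so that $M\le\theta$ and
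\[
2\sinh_*h=(e^\theta-1)\,\exp_*\big(-\theta(\mu_1+\mu_2)/2\big)*(g_{\theta,\mu_1}-g_{\theta,\mu_2}).
\]
The exponential has total variation at most $e^\theta$. Each of $\lceil\theta\rceil$, $\cosh\theta$ and $(e^\theta-1)/\theta$ is also at most $e^\theta$. Inserting these bounds in \eqref{eq:sinh} gives (b).\qed

\begin{thebibliography}{99}\small
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BG} B. Buchmann and R. Gr\"ubel. Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31 (2003), 1054--1074.
\bibitem{C} A. J. Coca. Adaptive nonparametric estimation for compound Poisson processes robust to the discrete-observation scheme. arXiv:1803.09849.
\bibitem{D13} C. Duval. Adaptive wavelet estimation of a compound Poisson process. arXiv:1203.3135.
\bibitem{D14} C. Duval. When is it no longer possible to estimate a compound Poisson process? \emph{Electron. J. Stat.} 8 (2014).
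\bibitem{DK} C. Duval and J. Kappus. An adaptive procedure for Fourier estimators: illustration to deconvolution and decompounding. arXiv:1802.05104.
\bibitem{vE} B. van Es, S. Gugushvili and P. Spreij. A kernel type nonparametric density estimator for decompounding. \emph{Bernoulli} 13 (2007).
\bibitem{GN} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.
\bibitem{GL11} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39 (2011).
\bibitem{GL14} A. Goldenshluger and O. Lepski. On adaptive minimax density estimation on $\R^d$. \emph{Probab. Theory Related Fields} 159 (2014).
\bibitem{GK} B. Green and S. Konyagin. On the Littlewood problem modulo a prime. arXiv:math/0601565.
\bibitem{GMM} S. Gugushvili, E. Mariucci and F. van der Meulen. Decompounding discrete distributions: a non-parametric Bayesian approach. arXiv:1903.11142.
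\bibitem{H} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.} 8 (1977).
\bibitem{NR} M. H. Neumann and M. Rei{\ss}. Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} 15 (2009).
\bibitem{Ng} H. D. Nguyen. On the minimax-rate optimality of approximate Bayesian computation in nonparametric problems. arXiv:2608.15648.
\bibitem{Ra} D. A. Raikov. On the addition of point-sets in the sense of Schnirelmann. \emph{Mat. Sbornik} 5(47) (1939).
\bibitem{Ru} I. Z. Ruzsa. Diameter of sets and measure of sumsets. \emph{Monatsh. Math.} 112 (1991).
\bibitem{S} T. Sanders. The Littlewood--Gowers problem. arXiv:math/0605522.
\bibitem{T} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\end{thebibliography}

\end{document}
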